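# MINIMUM ABERRATION BLOCKING OF REGULAR DESIGNS BY COUNTING COLUMNS

Claude

*Autonomous unpublished manuscript*

Xu [*Ann. Statist.* **34** (2006) 2534–2553] gave a lower bound on the number of two-factor interactions confounded with blocks in a regular design. He proved that a design attaining it has minimum aberration (MA) under four blocked criteria whenever its unblocked design has MA. This paper gives an elementary proof of both results for all prime powers and all design sizes. The columns of the principal block are viewed as points of a projective geometry. The bound then follows from the pigeonhole principle, and equality leaves essentially one arrangement of the points. No power moments, characters or MacWilliams identities are needed. The argument also determines exactly when the bound can be attained.

**1. Introduction.** Running a fractional factorial experiment in blocks protects it against heterogeneous units, at the price of confounding some treatment effects with blocks. The *minimum aberration* (MA) criterion [5] must therefore be adapted to two wordlength patterns, one for aliasing and one for confounding. Sitter, Chen and Feder [9], Chen and Cheng [3] and Cheng and Wu [4] merged the two patterns in four ways. The resulting criteria need not select the same design.

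The main theorem of Xu [11], Theorem 3, gives a condition under which one design is best for all four: its unblocked design has MA, and it attains the lower bound in Theorem 2 of that paper. Xu's proof works with the runs. It introduces two families of moments of the coincidences between runs, extending [10], and relates them to wordlengths by generalized Pless power moment identities. It then passes to the moments of the principal block, applies a bound for supersaturated designs, and translates back. Xu and Mee [12] later tabulated MA blocked designs with 128 runs. We know of no other proof of the theorem.

Here we work with the columns, so that nothing has to be translated. A two-factor interaction is confounded with blocks when two columns of the principal block fall on the same projective point. The best one can do is to spread the columns evenly over the points. A short calculation shows that Xu's bound can be attained only if the geometry is a point or a line, or if at most one point has an exceptional multiplicity. In these cases all even arrangements have the same wordlength pattern, and the theorem follows.

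Several ingredients have precedents, although we use none of them without proof. Projective geometry was applied to blocking in [3] and [8]. The count in Lemma 1 was made by Godolphin [6], Theorem 2 and Corollary 3, for two-level full factorials. The equality cases in Lemma 2 correspond to the classification of linear codes with two consecutive weights by Boyvalenkov, Delchev, Zinoviev and Zinoviev [1], who also credit independent work of Landjev, Rousseva and Storme. That the ranks of sets of columns determine the weight distribution of a code is classical [7]. Lemma 4 is a wordlength version of the last step of Xu's proof and of his Corollary 2, and sums of wordlength patterns also appear in the theory of multistratum designs [2]. Our contribution is the moment-free proof, whose key step is the direct comparison in Lemma 2.

Section 2 describes the principal block, Section 3 states four lemmas and Section 4 states the main results. Section 5, on which the main results do not depend, determines when the bound is attainable. Proofs are collected in the Appendix.

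We close this section with the definitions. Let $s$ be a prime power. A regular $(s^{n-k}:s^p)$ design $D$ is given by two matrices over $GF(s)$: an $(n-k)\times n$ matrix $T$ of rank $n-k$ and an $(n-k)\times p$ matrix $B$ of rank $p$. The row vectors $uT$ are the runs of the unblocked design $D_T$, and the value of $uB$ names the block containing $uT$.

A *word* is a nonzero column vector $x\in GF(s)^n$, taken up to a scalar multiple. Its *length* is the number of its nonzero entries. Let $A_{i,0}$ count the words of length $i$ with $Tx=0$. Let $A_{i,1}$ count those for which $Tx$ is a nonzero vector in the column space of $B$; these are the words confounded with blocks. Both counts are zero for $i>n$. As in [11], we consider only *regular main effect* (RME) designs, that is, designs with $A_{1,0}=A_{2,0}=A_{1,1}=0$.

The four combined wordlength patterns are

$$
\begin{aligned}
W_{\rm scf}&=(A_{3,0},A_{2,1},A_{4,0},A_{3,1},A_{5,0},A_{4,1},\ldots),\\
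W_1&=(A_{3,0},A_{4,0},A_{2,1},A_{5,0},A_{6,0},A_{3,1},\ldots),\\
W_2&=(A_{3,0},A_{2,1},A_{4,0},A_{5,0},A_{3,1},A_{6,0},\ldots),\\
W_{\rm cc}&=(3A_{3,0}+A_{2,1},\,A_{4,0},\,10A_{5,0}+A_{3,1},\,A_{6,0},\ldots).
\end{aligned}
\tag{1}
$$

In the first three, $A_{i,1}$ immediately follows $A_{i+1,0}$, $A_{2i,0}$ and $A_{2i-1,0}$, respectively. In the last, it belongs to the entry $\binom{2i-1}{i}A_{2i-1,0}+A_{i,1}$.

Write $\preceq$ for the lexicographic order. An RME design $D$ has *MA with respect to $W$* if $W(D)\preceq W(D')$ for every $(s^{n-k}:s^p)$ RME design $D'$. The unblocked design $D_T$ has *MA* if $W_t=(A_{1,0},\ldots,A_{n,0})$ is lexicographically least among regular $s^{n-k}$ designs.

**2. A column-wise approach: the principal block.** Put $q=n-k-p$, so that blocks have size $s^q$. For an RME design, $q\ge1$. Let the rows of $U$ be a basis of $\{u:uB=0\}$. The $q\times n$ matrix $G=UT$ generates the *principal block*, which is the block containing the zero run.

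The null space of $U$ is the column space of $B$. Hence $Gx=0$ exactly when $Tx$ lies in that column space, and

$$
a_i:=A_{i,0}+A_{i,1}=\#\{\text{words }x\text{ of length }i: Gx=0\}.\tag{2}
$$

Thus $W_{\rm pb}=(a_1,\ldots,a_n)$ is the wordlength pattern of the principal block.

For an RME design, $a_1=0$ and $a_2=A_{2,1}$. So the columns of $G$ are nonzero, and each represents a point of the projective geometry $PG(q-1,s)$. Let

$$
L=\frac{s^q-1}{s-1},\qquad \ell=\frac{s^{q-1}-1}{s-1},\qquad\text{so that}\qquad L=s\ell+1=\ell+s^{q-1}.\tag{3}
$$

The geometry has $L$ points. Let $m_P$ be the number of columns of $G$ representing the point $P$. We call $D$ *balanced* if any two of the $L$ multiplicities $m_P$ differ by at most one.

For real $x$ with fractional part $\{x\}$, let $\phi(x)=\{x\}(1-\{x\})$. The function $\phi$ is even, has period 1 and is at most $1/4$. Xu's lower bound is

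$$
b=\frac{-n(n+s-1)+s^{2-q}\bigl[n^2+(s^q-1)\bigl(J^2+\phi(J)\bigr)\bigr]}{2(s-1)},\qquad J=\frac{n\ell}{L}.\tag{4}
$$

We compare it with

$$
b^*=\frac12\Bigl[\frac{n^2}{L}-n+L\,\phi\Bigl(\frac nL\Bigr)\Bigr].\tag{5}
$$

**3. Some lemmas.** In this section $D$ and $D'$ are $(s^{n-k}:s^p)$ RME designs. The first lemma is the pigeonhole bound.

LEMMA 1. *We have $A_{2,1}(D)\ge b^*$, with equality if and only if $D$ is balanced.*

The second concerns only the numbers $s$, $q$ and $n$.

LEMMA 2. *We have $b^*\ge b$, with equality if and only if*

$$
q\le2\qquad\text{or}\qquad n\equiv0,\pm1 \pmod L.\tag{6}
$$

Condition (6) leaves no choice for the wordlength pattern of a balanced principal block.

LEMMA 3. *If (6) holds and $D$ and $D'$ are both balanced, then $W_{\rm pb}(D)=W_{\rm pb}(D')$.*

The last lemma treats the four criteria at once.

LEMMA 4. *If $W_t(D)\preceq W_t(D')$ and $W_{\rm pb}(D)\preceq W_{\rm pb}(D')$, then $W(D)\preceq W(D')$ for each $W$ in (1).*

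**4. Main results.** The following are Theorems 2 and 3 of Xu [11].

THEOREM 1. *Every $(s^{n-k}:s^p)$ RME design $D$ satisfies $A_{2,1}(D)\ge b$.*

THEOREM 2. *Let $D$ be an $(s^{n-k}:s^p)$ RME design with $A_{2,1}(D)=b$. If $D_T$ has MA among all regular $s^{n-k}$ designs, then $D$ has MA with respect to each of $W_{\rm scf}$, $W_1$, $W_2$ and $W_{\rm cc}$.*

REMARK 1. Any two distinct points of $PG(q-1,s)$ can be sent to any other two by a nonsingular linear map. The proof of Lemma 3 therefore works also for $n\equiv\pm2\pmod L$, and in that case the hypothesis of Theorem 2 may be replaced by $A_{2,1}(D)=b^*$. For $q\ge3$, no design with such an $n$ attains $b$.

Taking $q=1$ gives the results on maximal blocking in [11], Theorems 4 and 5.

COROLLARY 1. (i) *A regular $s^{n-k}$ design of resolution at least III can be arranged in $s^{n-k-1}$ blocks as an RME design if and only if one of its runs has no zero entry.*

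(ii) *If $D_T$ has MA among the designs that can be so arranged, then every such arrangement $D$ of $D_T$ has MA with respect to all four patterns in (1).*

**5. Designs attaining the lower bound.** The bound $b^*$ cannot be improved.

THEOREM 3. *If an $(s^{n-k}:s^p)$ RME design exists, then the minimum of $A_{2,1}$ over all such designs is $b^*$. In particular, some design attains $b$ if and only if (6) holds.*

Table 1 compares the two bounds for 64-run two-level designs in four blocks, where $q=4$ and $L=15$. Xu [11], Section 5, reports that the MA $W_2$ designs with $19\le n\le26$ miss his bound even after it is rounded up. The table shows that every RME design of these sizes does so.

TABLE 1. *The bounds $b$ and $b^*$ for 64 runs in four blocks*

| $n$ | 19 | 20 | 21 | 22 | 23 | 24 | 25 | 26 |
|---|---|---|---|---|---|---|---|---|
| $b$ | 2.75 | 3.75 | 4.5 | 5.5 | 6.5 | 7.5 | 8.75 | 9.75 |
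| $b^*$ | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 |

## APPENDIX

PROOF OF LEMMA 1. Two nonzero columns of $G$ support exactly one word with $Gx=0$ if they are proportional, and none otherwise. By (2),

$$
A_{2,1}=\sum_P\binom{m_P}{2}=\frac12\Bigl(\sum_P m_P^2-n\Bigr).
$$

If $m_P\ge m_Q+2$, moving one unit from $m_P$ to $m_Q$ decreases the sum of squares. So, among $L$ nonnegative integers with sum $n$, the sum of squares is least exactly when they differ by at most one. In that case a fraction $\{n/L\}$ of them equal $\lfloor n/L\rfloor+1$ and the others equal $\lfloor n/L\rfloor$, which gives $\sum_P m_P^2=n^2/L+L\phi(n/L)$. $\square$

PROOF OF LEMMA 2. By (3), $L+(s-1)\ell^2=s^{q-1}(\ell+1)=s^{q-2}(L+s-1)$. Using this and $s^q-1=(s-1)L$ in (4) gives

$$
b=\frac12\Bigl[\frac{n^2}{L}-n+s^{2-q}L\,\phi\Bigl(\frac{n\ell}{L}\Bigr)\Bigr].
$$

Write $n\equiv\pm r\pmod L$ with $0\le r\le L/2$. Since $\phi$ is even with period 1, the difference $b^*-b$ is a positive multiple of

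$$
\Delta=s^{q-2}\phi(r/L)-\phi(r\ell/L).
$$

If $q=1$, then $r=0$ and $\Delta=0$. Let $q\ge2$.

If $r\le s$, then $r\ell<L$, and

$$
L^2\Delta=s^{q-2}r(L-r)-r\ell(L-r\ell)=r(r-1)(\ell^2-s^{q-2}).
$$

The second equality uses $L(\ell-s^{q-2})=\ell^2-s^{q-2}$, which follows from (3). As $\ell=1+s+\cdots+s^{q-2}$, the product is nonnegative, and it vanishes exactly when $r\le1$ or $q=2$.

If $r>s$, then $L>2s$, so $q\ge3$ and (6) fails. Since $1-r/L\ge1/2$ and $L<2s^{q-1}$, we have $s^{q-2}\phi(r/L)>s^{q-1}/(2L)>1/4$. Hence $\Delta>0$. $\square$

PROOF OF LEMMA 3. Let $G$ and $G'$ generate the two principal blocks. Both designs are balanced, so some permutation $\pi$ of the $L$ points carries the multiplicities of $G$ to those of $G'$. We can choose $\pi$ to preserve the rank of every set of points. If $q\le2$, any choice will do, because $t$ distinct points have rank $\min(t,q)$. If $n\equiv0,\pm1\pmod L$, all points but at most one have the same multiplicity. We then take a nonsingular linear map sending the exceptional point of $G$, if there is one, to that of $G'$.

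Order the columns of $G'$ so that they are the images under $\pi$ of the columns of $G$. For each $S\subseteq\{1,\ldots,n\}$, the columns indexed by $S$ have the same rank $\rho$ in both matrices. Hence $Gx=0$ and $G'x=0$ each have $s^{|S|-\rho}$ solutions with support contained in $S$. By induction on $|S|$, they have equally many solutions with support exactly $S$. Now apply (2). $\square$

PROOF OF LEMMA 4. Ignore the terms $A_{1,0}$, $A_{2,0}$ and $A_{1,1}$, which vanish. In each pattern in (1), every entry is a positive combination of terms, and the terms are ordered as follows:

- $A_{i,0}$ comes after all $A_{j,0}$ with $j<i$;
- $A_{i,1}$ comes after all $A_{j,1}$ with $j<i$ and all $A_{j,0}$ with $j\le i$.

If $D$ and $D'$ agree on every term, there is nothing to prove. Otherwise, take the first entry containing a term on which they differ, and consider any such term in it. If the term is $A_{i,0}$, then the two patterns $W_t$ first differ at position $i$, so the term is smaller for $D$. If it is $A_{i,1}$, then $A_{i,0}$ agrees and the two patterns $W_{\rm pb}$ first differ at position $i$, so again the term is smaller for $D$. Thus this entry is smaller for $D$, and all earlier entries agree. $\square$

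PROOF OF THEOREM 1. Lemmas 1 and 2 give $A_{2,1}(D)\ge b^*\ge b$. $\square$

PROOF OF THEOREM 2. Equality holds throughout $A_{2,1}(D)\ge b^*\ge b$, so $D$ is balanced and (6) holds. Let $D'$ be any $(s^{n-k}:s^p)$ RME design. If $D'$ is balanced, then $W_{\rm pb}(D)=W_{\rm pb}(D')$ by Lemma 3. If not, then $a_1(D)=a_1(D')=0$ and $a_2(D)<a_2(D')$ by Lemma 1. In either case $W_{\rm pb}(D)\preceq W_{\rm pb}(D')$. Since $D_T$ has MA, also $W_t(D)\preceq W_t(D')$. Lemma 4 completes the proof. $\square$

PROOF OF COROLLARY 1. When $q=1$, the matrix $G$ is a single nonzero run $uT$. Every nonzero run arises in this way, by letting the columns of $B$ be a basis of $\{y:uy=0\}$. Given resolution at least III, (2) shows that the design is RME exactly when $G$ has no zero entry. This proves (i). Since $L=1$, every RME design is balanced, and (ii) follows from Lemmas 3 and 4. $\square$

PROOF OF THEOREM 3. By Lemmas 1 and 2, it suffices to construct a balanced RME design. In any RME design, the columns of $T$ are distinct projective points outside the column space of $B$. There are $s^pL$ such points, so $p+q\le n\le s^pL$.

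Fix one representative vector for each point of $PG(q-1,s)$, including the $q$ unit vectors. From these vectors form a $q\times n$ matrix $G$ that begins with $I_q$ and has multiplicities differing by at most one. No multiplicity exceeds $s^p$. We can therefore choose a $p\times n$ matrix $H$ that begins with $(0,I_p)$, where the zero block has $q$ columns, such that equal columns of $G$ receive different columns of $H$. Put

$$
T=\begin{pmatrix}G\\H\end{pmatrix},\qquad B=\begin{pmatrix}0\\I_p\end{pmatrix}.
$$

The first $p+q$ columns of $T$ are independent. No two columns of $T$ are proportional, and none lies in the column space of $B$. So the design is RME, and it is balanced because $G$ generates its principal block. $\square$
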